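\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[From stress-free nuclei to crossing twins]{Rigidity in the (non-linear) theory of elasticity: From stress-free nuclei to crossing twins}
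\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we classify the exactly stress-free microstructures of locally finite surface energy for the geometrically non-linear cubic-to-orthorhombic, cubic-to-monoclinic~I and cubic-to-triclinic transformations. For almost all lattice parameters they are locally a single phase, a single twin or a crossing twin, and only affine maps among them have affine boundary values. This carries the rigidity theorems of Dolzmann--M\"uller (two wells) and Kirchheim (three wells) over to six, twelve and twenty-four wells. Further, for every point group in two and three dimensions, we show that stress-free nuclei of finite surface energy, such as the Conti-type constructions, exist only for a null set of the strains which satisfy the classical necessary conditions.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with those exactly stress-free states of shape-memory alloys which carry a finite amount of surface energy. For specially tuned lattice parameters, remarkable states of this kind have been constructed. We ask which states exist if the parameters are not tuned and no ansatz is made for the geometry. We begin by recalling the model and what is known about it.

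\subsection{Elastic crystals}

We work in the variational theory of Ball and James \cite{BJ,B}. Let $d\in\{2,3\}$, let the finite group $\cP\subset O(d)$ be the point group of the austenite, and let the positive definite symmetric matrix $U$ be the transformation stretch. The \emph{variants of martensite} $U_1,\dots,U_N$ are the distinct matrices $P^TUP$ with $P\in\cP$. Below the transformation temperature the exactly stress-free deformations are the solutions of
\begin{equation}\label{eq:incl}
\nabla u\in K:=\bigcup_{j=1}^N SO(d)U_j .
\end{equation}
At the transformation temperature the austenite well $SO(d)U_0$, $U_0=I$, is added. The surface energy is measured by the perimeters of the phases $A_j=\{\nabla u\in SO(d)U_j\}$.

\begin{defi}
A locally Lipschitz map $u$ on an open set $\Omega\subset\R^d$ is \emph{admissible} if its gradient lies in the wells almost everywhere and all phases have locally finite perimeter in $\Omega$. A \emph{stress-free nucleus} is an admissible map on $\R^d$ for the wells $SO(d)\cup K$ such that $A_1,\dots,A_N$ have finite perimeter and $0<|A_1\cup\dots\cup A_N|<\infty$.
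\end{defi}

Every solution with $\nabla u\in BV_{loc}$ is admissible.

\subsection{From two wells to many wells}

Without a bound on the surface energy, \eqref{eq:incl} can have a wealth of solutions, obtained by convex integration \cite{MS}. They may even have some fractional regularity \cite{DPR}. With such a bound, two rigidity theorems are known in the non-linear theory. Dolzmann and M\"uller \cite{DM} proved that for two wells all solutions with $BV$ gradient are locally laminates. Kirchheim \cite{K} proved the same for the three wells of the cubic-to-tetragonal transformation.

The alloys of greatest practical interest have more wells: six for CuAlNi and twelve for NiTi. Here laminates are no longer the only solutions, since two twin boundaries may cross \cite{B}. To our knowledge, classification results for these \emph{crossing twins} exist only in the geometrically linearised theory. R\"uland \cite{R} treated the linearised cubic-to-orthorhombic problem for generic parameters, assuming that the microstructure is piecewise affine, and showed that convex integration solutions exist without this assumption. R\"uland and Simon \cite{RS} classified the periodic solutions of the linearised cubic-to-trigonal problem.

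On the constructive side, Conti, Klar and Zwicknagl \cite{CKZ} found planar stress-free nuclei for one-parameter families of stretches. Cesana, Della Porta, R\"uland, Zillinger and Zwicknagl \cite{CDRZZ} extended this to all dihedral groups. They derived necessary and sufficient conditions within an ansatz of nested regular polygons, and showed that the tripole stars observed in \cite{KK} are stress-free in the linearised theory but not in the non-linear one. Consequences for energy scaling are drawn in \cite{GRTZ}, and three-dimensional inclusions which are closed in cross-section are constructed in \cite{TD}. Outside of a fixed ansatz, the only necessary conditions for a nucleus that we know of are the classical ones \cite{BJ,B}: $\det U=1$ and, if $d=3$, that the middle eigenvalue of $U$ is one.

\subsection{Main results}

For the first result let $\cP$ be the rotation group of the cube. Its two-fold axes, taken up to sign and length, form the set $\cE=\cE_1\cup\cE_2$, where $\cE_1=\{e_1,e_2,e_3\}$ and $\cE_2=\{e_i\pm e_j:i<j\}$. We write $\rho_e$ for the half-turn about $e$. We let $C=U^2$ range over one of the linear spaces
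\[
\text{(O)}\ \begin{pmatrix}p&q&0\\q&p&0\\0&0&r\end{pmatrix},\qquad
\text{(M)}\ \begin{pmatrix}p&q&s\\q&p&s\\s&s&r\end{pmatrix},\qquad
\text{(T)}\ \text{all symmetric matrices},
\]
which we denote by $\cL$. These describe the cubic-to-orthorhombic transformation (as in CuAlNi), the cubic-to-monoclinic~I transformation (as in NiTi) and the cubic-to-triclinic transformation. We call $C\in\cL$ \emph{generic} if the ratios of its free entries are algebraically independent over $\Q$. Almost every $C\in\cL$ is generic, and so is almost every $C\in\cL$ with $\det C=1$.

\begin{thm}\label{thm:rigid}
Let $C$ be generic and positive definite in one of the cases (O), (M), (T), and let $u$ be an admissible solution of \eqref{eq:incl} in $\Omega\subset\R^3$. Then every point of $\Omega$ has a neighbourhood in which one of the following holds.
\begin{itemize}
\item[(i)] $\nabla u$ is constant.
\item[(ii)] $\nabla u$ takes two values, separated by a plane.
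\item[(iii)] $u$ is a crossing twin: $\nabla u$ is constant on four wedges around a line of direction $t\in\cE$. The wedges are separated by a plane with normal $m\in\cE$ and by one half-plane on each side of it. The four variants are related by $\rho_m$ and $\rho_t$.
\end{itemize}
If $\Omega$ is bounded and $u\in C(\overline\Omega;\R^3)$ agrees with an affine map on $\partial\Omega$, then it agrees with this map in $\Omega$.
\end{thm}

Our second result concerns nuclei of arbitrary shape and topology.

\begin{thm}\label{thm:nuclei}
Let $\cP\subset O(d)$ be any finite group.
\begin{itemize}
\item[(i)] Let $d=2$ and $Q\in SO(2)$. For all but countably many $\sigma>0$ there is no stress-free nucleus for $U=Q\exp(\diag(\sigma,-\sigma))Q^T$.
\item[(ii)] Let $d=3$. For almost all $(\sigma,Q)\in(0,\infty)\times SO(3)$ there is no stress-free nucleus for $U=Q\exp(\diag(\sigma,0,-\sigma))Q^T$.
\end{itemize}
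\end{thm}

This has a consequence for the nucleation barrier
\[
\mathcal B(V):=\inf\Big\{\sum_{j=0}^N\int_{A_j}\dist^2(\nabla u,SO(d)U_j)\,dx+\sum_{j=1}^N\Per(A_j)\Big\},
\]
where the infimum runs over $u\in W^{1,2}_{loc}(\R^d;\R^d)$ and partitions $A_0,\dots,A_N$ of $\R^d$ with $|A_1|+\dots+|A_N|=V$.

\begin{cor}\label{cor:barrier}
For the stretches for which Theorem \ref{thm:nuclei} excludes a nucleus, we have $\mathcal B(V)/V^{(d-1)/d}\to\infty$ as $V\to\infty$.
\end{cor}

We add some comments on these statements.
\begin{itemize}
\item Theorem \ref{thm:rigid} assumes nothing about the shape or number of the domains. That there are locally at most four is part of the conclusion.
\item The perimeter bound cannot be dropped. In the cases (O) and (M) there are two compatible variants with a common eigenvector, so the planar solutions of \cite{MS} extend to solutions of \eqref{eq:incl}.
\item The stretches in Theorem \ref{thm:nuclei} are exactly those $U\ne I$ which satisfy the classical conditions. Thus a further compatibility condition is needed for every nucleus, and not only for the nested polygons of \cite{CKZ,CDRZZ}. These examples show that the exceptional set in (i) can be non-empty.
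\end{itemize}

Both proofs study the closed paths in the graph of rank-one connections between the wells. For generic parameters a closed path stays closed when the parameters are varied, even to complex values. At one complex value the orthorhombic twinning operations generate a Kleinian group, all of whose relations we can list. This yields conservation laws for the interfaces. They pass to (M) and (T) by specialisation, and they force the interfaces to be planes or cylinders.

Several ingredients are classical. The reduction to countably many gradients goes back to \cite{DM}. The use of transcendental parameters to exclude relations between rotations is Hausdorff's \cite{H}. Multiple twins are described by words in twinning operations in crystallography, see e.g.\ \cite{Ca}. Appendix \ref{app:group} is an instance of the Klein--Maskit combination argument \cite{Ma}.

\subsection{Organisation of the article}
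Section \ref{sec:graph} introduces the twin graph. Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid} and Theorem \ref{thm:nuclei} in Section \ref{sec:nuclei}. Section \ref{sec:remarks} lists the cases which we leave open. The appendices contain the group theoretic input and the proof of Corollary \ref{cor:barrier}.

\section{The twin graph}\label{sec:graph}

In this section the wells are arbitrary and may include the austenite. The \emph{twin graph} has the matrices in the wells as its vertices. Two of them are joined by an \emph{edge} if $G=FS$ with $S=I+a\otimes\nu\ne I$. We call $S$ the \emph{shear}, $a$ the \emph{shear vector} and $\nu$ the \emph{normal} of the edge.

The quadratic form $G^TG-F^TF$ vanishes on $\nu^\perp$, and $G$ is determined by its well and by $G=F$ on $\nu^\perp$. Hence there are no edges within a well, and at most two from $F$ to any other well. The shears at $F$ depend only on $F^TF$. A path is closed if and only if the product of its shears is $I$.

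\begin{lem}\label{lem:BV}
Let $u$ be admissible. Then $\nabla u$ takes countably many values, whose level sets locally form a Caccioppoli partition. Up to an $\cH^{d-1}$-null set, the set $J$ of interfaces is the union of the reduced boundaries of the phases and lies in countably many hyperplanes. At $\cH^{d-1}$-a.e.\ point of $J$ the one-sided values $F^\pm$ of $\nabla u$ form an edge whose normal $\nu$ is normal to $J$. For every bounded function $f$ on the wells,
\begin{equation}\label{eq:chain}
D\big(f(\nabla u)\big)=\big(f(F^+)-f(F^-)\big)\,\nu\ \cH^{d-1}|_J .
\end{equation}
Any two values which $\nabla u$ takes in a connected open set $D$ are joined by a path of edges which occur in $D$, i.e.\ on a subset of $J\cap D$ of positive measure.
\end{lem}

\begin{proof}
We use the piecewise rigidity theorem of \cite{CGP}: if $w\in SBV$ has a jump set of finite $\cH^{d-1}$ measure and $\nabla w\in SO(d)$ a.e., then $w$ is a rigid motion on each piece of a Caccioppoli partition. In a ball $B\Subset\Omega$ we apply it to $w_j\circ U_j^{-1}$, where $w_j=u$ on $A_j$ and $w_j(x)=U_jx$ elsewhere. Thus $u$ is affine on each piece of a Caccioppoli partition of $B$.

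By \cite[Theorem 4.17]{AFP}, almost every point of the reduced boundary of a piece lies in the reduced boundary of exactly one other piece. As $u$ is continuous, the two affine maps agree there. If this common boundary has positive measure, the maps are therefore equal or agree exactly on a hyperplane. This gives the description of $J$, and \eqref{eq:chain} follows by summing over the pieces. For the last claim, let $f$ be the indicator of a connected component of the graph of edges which occur in $D$.
\end{proof}

We call a set of edges \emph{even} if every closed path uses an even number of them. Then there is a $\{0,1\}$-valued function on the vertices which changes exactly across these edges. By \eqref{eq:chain}, the interfaces on which they occur form the jump set of a function $\chi\in BV_{loc}(\Omega;\{0,1\})$.

\section{Rigidity in cubic crystals}\label{sec:rigid}

Throughout this section $C$ is generic in one of the cases (O), (M), (T). We proceed as follows:
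\begin{itemize}
\item[(i)] We list the edges of the twin graph (Section \ref{sec:twins}).
\item[(ii)] We derive \emph{conservation laws} along closed paths (Section \ref{sec:laws}).
\item[(iii)] We deduce that the interfaces are \emph{planes and cylinders} (Section \ref{sec:planes}).
\item[(iv)] We determine how these can meet (Section \ref{sec:local}).
\end{itemize}

\subsection{Set-up and the list of twins}\label{sec:twins}

We identify the variants with the matrices $C'=P^TCP$ and let $\cV\subset\cP$ be the stabiliser of $C$. For $y\cdot Cy\neq0$ let
\[
H_C(y):=-I+2\,\frac{y\otimes Cy}{y\cdot Cy}
\]
be the half-turn about $y$ in the metric $C$. Half-turns about $C$-orthogonal vectors commute, and those about three pairwise $C$-orthogonal vectors have product $I$. If the unit vector $e\in\cE$ is not an eigenvector of $C'$, there are two edges from the variant $C'$ to the variant $\rho_eC'\rho_e$. Their shears are
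\begin{equation}\label{eq:shears}
\begin{split}
S^{I}&=H_{C'}(C'^{-1}e)\rho_e=I+2\Big(\frac{C'^{-1}e}{e\cdot C'^{-1}e}-e\Big)\otimes e,\\
S^{II}&=H_{C'}(e)\rho_e=I+2e\otimes\Big(e-\frac{C'e}{e\cdot C'e}\Big).
\end{split}
\end{equation}
These are the usual twins \cite{B}. We speak of the \emph{type I edge with normal $e$} and the \emph{type II edge with axis $e$}. Some edges have two such descriptions. We fix the following conventions for the variant $C$ and carry them over to the other variants by $\cP$.
\begin{itemize}
\item In case (M), $e_1-e_2$ is the \emph{symmetry axis}. The vectors $e_3$ and $e_1+e_2$ give the same two edges. We call them \emph{special} and always describe them by $e=e_3$.
\item In case (O), $e_1$ and $e_2$ give the same two edges. They have normals $e_1,e_2$ and shear vectors parallel to $e_2,e_1$. We call them \emph{compound}, and reserve the names type I and type II for the edges with $e=e_1\pm e_3$, $e_2\pm e_3$.
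\end{itemize}

\begin{lem}\label{lem:twins}
\begin{itemize}
\item[(a)] There are no other edges.
\item[(b)] The normal of a type II edge is orthogonal to no vector of $\cE$ except its axis and, for a special edge, the symmetry axis. The shear vector of a type I edge is not parallel to a vector of $\cE$ unless the edge is special. In that case it is orthogonal to the symmetry axis.
\item[(c)] The axis and the normal of a type II edge determine the pair of variants which it joins.
\end{itemize}
\end{lem}

\begin{proof}
For the rotation $R$ by the angle $\theta$ about a unit vector $e$ we have
\begin{equation}\label{eq:det}
|\det(RCR^T-C)|=8|\sin\theta|\sin^2(\theta/2)\,|\det(e,Ce,C^2e)|.
\end{equation}
Indeed, if $e=e_3$, $z=\frac12(C_{11}-C_{22})+iC_{12}$ and $w=C_{13}+iC_{23}$, both sides equal $8|\sin\theta|\sin^2(\theta/2)|\operatorname{Im}(\bar zw^2)|$. The eigenvalues of $C$ are simple, so an edge requires that $R$ is a half-turn or that $e$ is orthogonal to an eigenvector.

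In case (T) the second alternative does not occur for $R\in\cP$. In case (M) it means that $e$ is parallel or orthogonal to the symmetry axis. Then $R$ or $R\rho_{e_1-e_2}$ is a half-turn. In case (O) all five other variants appear in our list. This proves (a).

The normals of the type II edges with axes $e_1$ and $e_2+e_3$ are parallel to
\[
(0,\ C'_{12},\ C'_{13})\qquad\text{and}\qquad\big(2(C'_{12}+C'_{13}),\ C'_{22}-C'_{33},\ C'_{33}-C'_{22}\big).
\]
Except for the special edges, these directions are non-constant functions of $C\in\cL$. By genericity they cannot be orthogonal to two independent rational vectors. The shear vectors of type I edges are given by the same formulae with $C'^{-1}$ in place of $C'$. This proves (b).

For (c) we let $C'$ run through the variants which have such an edge. The ratios $C'_{12}/C'_{13}$ and $(C'_{12}+C'_{13})/(C'_{22}-C'_{33})$ then take each of their values exactly twice. For instance, in case (M) these values are $\pm q/s,\pm s/q,\pm1$ and $\pm(q\pm s)/(p-r)$.
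\end{proof}

\subsection{Conservation laws along closed paths}\label{sec:laws}

The shears \eqref{eq:shears} are rational functions of $C\in\cL$, homogeneous of degree zero and with rational coefficients. Hence:
\begin{equation}\label{eq:special}
\text{\emph{a relation between shears at a generic $C$ holds identically on $\cL$.}}
\end{equation}

An \emph{orthorhombic subfamily} $\cL'\subset\cL$ is a conjugate of the space (O) under $\cP$. There is one in the cases (O) and (M), and there are three in case (T). An edge with $e\in\cE_2$ is \emph{visible} in $\cL'$ if its shear is not identically $I$ on $\cL'$. In the cases (O) and (M) all such edges are visible. In case (T) each is visible in two of the three subfamilies. So any two of them are visible in a common subfamily.

We call a word \emph{reducible} if it can be turned into the empty word by deleting pairs of equal adjacent letters. In a reducible word each letter occurs an even number of times. The word $(m_1\cdots m_k)^2$ with $k\ge2$ distinct letters is not reducible.

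\begin{prop}\label{prop:laws}
Every closed path has the following properties.
\begin{itemize}
\item[(a)] For each $\cL'$, the successive normals of its visible type I edges form a reducible word. So do the successive axes of its visible type II edges.
\item[(b)] In case (O), if it has no type I edges, the successive normals of its compound edges form a reducible word.
\item[(c)] In the cases (M) and (T), it has an even number of type I edges with normal in $\cE_1$.
\item[(d)] In the cases (M) and (T), for every $E\in\cL$,
\begin{equation}\label{eq:lin}
\sum_{\text{type I}}b\otimes e+\sum_{\text{type II}}e\otimes b=0,\qquad b:=E'e-(e\cdot E'e)e .
\end{equation}
Here $|e|=1$, and $E'=P^TEP$ if the edge starts at the variant $P^TCP$.
\end{itemize}
\end{prop}

\begin{proof}
In case (O), (a) and (b) are proved in Appendix \ref{app:group}. In the other cases we use \eqref{eq:special} to replace $C$ by a generic positive definite element of $\cL'$. This gives a closed path in an orthorhombic twin graph. Visible edges keep their type and their vector $e$, and all other edges become compound or trivial. This proves (a). For (d) we replace $C$ by $I+\varepsilon E$ and differentiate at $\varepsilon=0$.

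For (c) we write the vertices as $F=U\gamma P$, where $P\in\cP$ and $\gamma$ is a rotation for the metric $C$. By \eqref{eq:shears}, an edge multiplies $\gamma$ from the right by $H_C(C^{-1}e)$ or $H_C(e)$, where $e$ is now the axis in the frame of the variant $C$. Along a closed path the product of these half-turns lies in $\cP$ and preserves $C$. So it lies in $\cV$, which is trivial or generated by $H_C(e_1-e_2)$.

We treat the free entries of $C$ as indeterminates and apply the spinor norm \cite[\S55]{O}. This is a homomorphism from the orthogonal group of $C$ to the multiplicative group of the field modulo squares. It sends the reflection $-H_C(y)$ to $y\cdot Cy$, and $-I$ to $\det C$. Thus a type I edge contributes $e\cdot(\cof C)e$. A type II edge, or the generator of $\cV$, contributes $(e\cdot Ce)\det C$. The product of all contributions is a square.

In case (T), the three diagonal cofactors are irreducible and divide no other contribution. In case (M), the type I edges with $e\in\cE_1$ contribute $pr-s^2$ or $(p+q)(p-q)$. The factors of the other contributions are
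\[
p,\quad r,\quad p-q,\quad p+r\pm2s,\quad (p+q)r-2s^2,\quad pr-s^2+(p-q)(p+q\pm2s),
\]
and none of them is divisible by $pr-s^2$ or $p+q$. In both cases (c) follows.
\end{proof}

\subsection{Planes and cylinders}\label{sec:planes}

Let $u$ be admissible. We classify the interfaces by the edge which occurs on them. The \emph{facet} of a pair of variants is the set of all type II interfaces between them. It has a fixed axis and a fixed normal, but may be spread over many parallel planes.

We regard subsets of $J$ and their translates up to $\cH^2$-null sets, and put $\Delta_hX:=X\triangle(X-h)$. These operators commute. A set $X\subset J$ is \emph{annihilated} by the directions $d_1,\dots,d_n$ in an open set $D$ if $\Delta_{h_1d_1}\cdots\Delta_{h_nd_n}X$ is null in each $D'\Subset D$ for all sufficiently small $h_1,\dots,h_n\in\R$. For $n=1$ we say that $X$ is \emph{invariant} along $d_1$. If $D$ is convex and $X$ has the constant normal $\nu$ and is invariant along all directions in $\nu^\perp$, then $X$ is a union of \emph{plane sections} of $D$, i.e.\ of intersections of $D$ with planes.

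\begin{lem}\label{lem:diff}
Let the jump set of $\chi\in BV_{loc}(D;\{0,1\})$ be the disjoint union of $X,Y\subset J$. Assume that all normals of $X$ are orthogonal to a vector $a$. Assume further that $Y$ is a finite disjoint union of sets, each of which is annihilated by some members of a list $\mathcal D$. Then the part $X_\nu$ of $X$ with normal $\pm\nu$ is annihilated by $a$ together with those members of $\mathcal D$ which are orthogonal to $\nu$.
\end{lem}

\begin{proof}
Adding characteristic functions modulo two corresponds to taking the symmetric difference of their jump sets. So if we apply $\Delta:=\prod_{d\in\mathcal D}\Delta_{h_dd}$ to $\{\chi=1\}$, we obtain a set of finite perimeter with reduced boundary $\Delta X$. All its normals are orthogonal to $a$, so it is invariant along $a$. The same then holds for the part $\Delta X_\nu$ of its boundary. Thus $X_\nu$ is annihilated by $a$ and $\mathcal D$.

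It remains to drop a direction $d$ with $d\cdot\nu\neq0$. Let $X'$ be the result of applying the other differences to $X_\nu$. It lies in countably many planes with normal $\nu$. For all but countably many $h$, the sets $X'$ and $X'-hd$ lie in disjoint families of planes. Hence $\Delta_{hd}X'$ can only be null if $X'$ is.
\end{proof}

\begin{prop}\label{prop:planes}
Let $B\Subset\Omega$ be a ball and let $D\subset B$ be open and convex.
\begin{itemize}
\item[(a)] The type I interfaces form a locally finite union of plane sections of $B$. So do those which are visible in a given $\cL'$.
\item[(b)] Every facet is invariant along its axis in $B$.
\item[(c)] In case (O), if $D$ contains no type I interfaces, the compound interfaces in $D$ form a union of plane sections of $D$.
\item[(d)] If $D$ contains only type II interfaces, every facet is a union of plane sections of $D$.
\end{itemize}
\end{prop}

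\begin{proof}
\emph{Step 1: The directions in $\cE_2$.} By Proposition \ref{prop:laws}(a), the visible type I edges with a given normal $m\in\cE_2$ form an even set. The corresponding function $\chi$ depends only on $x\cdot m$, so its jump set consists of plane sections. These are locally finite because $J$ has finite area.

The visible type II edges with a given axis $e\in\cE_2$ also form an even set, and their normals are orthogonal to $e$. Lemma \ref{lem:diff} with $Y=\emptyset$ and Lemma \ref{lem:twins}(c) show that their facets are invariant along $e$. Claim (c) follows as for type I from Proposition \ref{prop:laws}(b), applied in the graph without type I edges.

\emph{Step 2: Facets with axis in $\cE_1$.} These occur only in the cases (M) and (T). We use \eqref{eq:lin} for the matrix $E\in\cL$ with zero diagonal and all other entries one. Let $\{i,j,l\}=\{1,2,3\}$. For $e=e_i$ we have $b=\pm e_j\pm e_l$. For $e=(e_j\pm e_l)/\sqrt2$ we have $b\otimes e=c\,e_i\otimes(e_j\pm e_l)$, where $c\in\{0,\pm1\}$ and $|c|$ depends only on the pair of variants. Reading the $(j,i)$ entry of \eqref{eq:lin} modulo two, we obtain an even set which consists of
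\begin{itemize}
\item all type I edges with normal $e_i$,
\item all type II edges with axis $e_j$,
\item some type I edges with normals $e_i\pm e_l$,
\item the type II edges of some facets with axes $e_j\pm e_l$.
\end{itemize}
The normals in the first three groups are orthogonal to $e_j$. The facets in the last group are invariant along $e_j\pm e_l$ by Step 1. We apply Lemma \ref{lem:diff} with $a=e_j$ and $\mathcal D=(e_j+e_l,e_j-e_l)$.

The normal of a facet with axis $e_j$ has a non-zero $l$-th component, so it is not orthogonal to $e_j\pm e_l$. Hence the facet is invariant along $e_j$. A special facet shares its normal with interfaces of the third group, but these lie on the full type I planes of Step 1 and can be removed. This proves (b). We also find that
\begin{equation}\label{eq:Ni}
N_i\ \text{ is annihilated by }\ e_j,\ e_j+e_l,\ e_j-e_l,
\end{equation}
where $N_i$ denotes the set of type I interfaces with normal $e_i$.

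\emph{Step 3: Type I interfaces with normal in $\cE_1$.} By Proposition \ref{prop:laws}(c), $N_1\cup N_2\cup N_3$ is the jump set of a characteristic function. By \eqref{eq:Ni}, $N_2$ is annihilated by $e_1,e_1\pm e_3$, and $N_3$ by $e_1,e_1\pm e_2$. None of these directions is orthogonal to $e_1$. Lemma \ref{lem:diff} with $X=N_1$ shows that $N_1$ is invariant along every $a\perp e_1$. By symmetry this completes the proof of (a).

\emph{Step 4: Proof of (d).} Let $X$ be a facet with normal $\nu$, and let $\chi$ be the indicator of one of its two phases. In $D$, the jump set of $\chi$ consists of $X$ and of the other facets of this variant. These are invariant along their axes, which are not orthogonal to $\nu$ by Lemma \ref{lem:twins}(b). So Lemma \ref{lem:diff} shows that $X$ is invariant along every $a\perp\nu$.
\end{proof}

\subsection{The local structure}\label{sec:local}

We will use one elementary observation. Let $X(\alpha)$ and $Y(\beta)$ be the upper and lower triangular unipotent $2\times2$ matrices with off-diagonal entries $\alpha$ and $\beta$. Comparing the upper left entries of $X(\alpha)Y(\beta)$ and $Y(-\beta')X(-\alpha')$, we see that
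\begin{equation}\label{eq:two}
X(\alpha)Y(\beta)X(\alpha')Y(\beta')=I\quad\Longrightarrow\quad\alpha\beta=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We work in small balls, which we shrink finitely many times.

\emph{Step 1: Paths around a line.} Let $\ell$ be a line with direction $t$. Suppose that, near a point of $\ell$, the interfaces not of type II are finitely many half-planes bounded by $\ell$, two of which form a full plane. They cut a ball into convex wedges. We choose an edge which occurs on each half-plane and join consecutive ones within the wedges by Lemma \ref{lem:BV}. This gives a closed path which crosses the half-planes in cyclic order and otherwise consists of type II edges.

Now let $t\in\cE$. If we are in case (M) and $t\in\cE_2$, assume that both planes through $\ell$ with normal in $\cE$ are present. By Proposition \ref{prop:planes}(d), the facets consist of plane sections of the wedges. Consider the sections which are transversal to $\ell$ or parallel to a face of their wedge. Those which pass near the centre of the ball have area bounded from below, so there are finitely many. Each meets $\ell$ in at most one point. We avoid them by moving the centre along $\ell$ and shrinking the ball. By Lemma \ref{lem:twins}(b) all remaining facets have the axis $t$.

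We may thus assume that all type II edges of the path have the axis $t$. Their shears act trivially on $\R^3/\R t$. The shear of any other edge of the path acts as a unipotent map which fixes the direction of its half-plane. This map is trivial only if the shear vector is parallel to $t$.

\emph{Step 2: Type I planes do not meet.} Suppose that two or more meet along a line $\ell$ with direction $t$. We apply Step 1 at a point of $\ell$ which lies on no further type I plane. In case (O) there may also be compound interfaces in the wedges, which does not affect the next argument.

If two of the planes have normals in $\cE_2$, we choose $\cL'$ in which both are visible. The normals of the visible type I edges of the path form a word $(m_1\cdots m_k)^2$ with $k\geq2$ distinct letters. This contradicts Proposition \ref{prop:laws}(a). So we are in case (M) or (T), at most one normal lies in $\cE_2$, and $t\in\cE$.

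Suppose that two normals lie in $\cE_1$, say $e_1$ and $e_2$. We take $E=C$ in \eqref{eq:lin} and consider the upper left $2\times2$ block. Edges with axis $t=e_3$ do not contribute to it. The at most three planes contribute multiples of the linearly independent matrices $e_2\otimes e_1$, $e_1\otimes e_2$ and $(e_1\mp e_2)\otimes(e_1\pm e_2)$. Hence $C'_{12}+C''_{12}=0$, where $C'$ and $C''$ are the variants just before the two crossings of the plane with normal $e_1$. From $C'$ to $C''$ the path applies $\rho_{e_1}$ and $\rho_{e_2}$ once each, and otherwise only $\rho_{e_1\pm e_2}$ and $\rho_{e_3}$. Thus $C''_{12}=C'_{12}\neq0$, a contradiction.

There remain two planes, with normals $n\in\cE_1$ and $m\in\cE_2$. On the second plane the shear vectors are not parallel to $t$. By \eqref{eq:two}, those on the first plane are. By Lemma \ref{lem:twins}(b) the edges on the first plane are special, and the symmetry axis of their variants is orthogonal to $n$ and $t$. So it equals $m$. All variants on the path differ by $\rho_n,\rho_m,\rho_t$, which then preserve $\pm m$. Hence all of them have the symmetry axis $m$, and none has a type I edge with normal $m$. This is again a contradiction.

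\emph{Step 3: One plane and type II interfaces.} Assume that all interfaces in a ball around $x_0$ are of type II, except for at most one plane $\Pi\ni x_0$. This plane is of type I or compound, with normal $m$. By Proposition \ref{prop:planes}(d), the facets consist of plane sections of the ball or of the two half-balls. Those near $x_0$ have area bounded from below. After shrinking the ball, there are therefore finitely many, and all pass through $x_0$.

Let $\ell$ be a ray from $x_0$, with direction $t$, along which non-parallel interfaces meet. We claim that $\ell\subset\Pi$, and that $\ell$ bounds exactly one type II half-plane on each side of $\Pi$, with axis $t$.

\emph{Case 1: Some facet at $\ell$ has the axis $t$.} Then all of them do. Indeed, by Lemma \ref{lem:twins}(b) the only alternative is a special facet with symmetry axis $t$. But $|\nabla u\,t|^2$ is constant around $\ell$. For $|t|=1$ it equals $p-q$ next to such a special facet, and $\frac12(p+r)\pm s$ next to a facet with axis $t$.

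Each variant has only one type II edge with axis $t$. So two consecutive type II half-planes around $\ell$ are coplanar. Hence $\ell\subset\Pi$, and there is at most one such half-plane on each side. The half-turns $\rho_m$ and $\rho_t$ commute, $\rho_m$ is applied twice around $\ell$, and $\rho_t$ changes the variant. So the number of type II half-planes is even, and the claim holds.

\emph{Case 2: No facet at $\ell$ has the axis $t$.} By Proposition \ref{prop:planes}(b) each facet then continues across $\ell$. So the interfaces at $\ell$ are $k\ge2$ full planes, and each type II plane carries the same pair of variants on both of its halves. Let $j_0,j_1,\dots,j_{2k}=j_0$ be the variants around $\ell$. We number them so that $\Pi$, if it contains $\ell$, is crossed in the steps $k$ and $2k$.

We have $\{j_k,j_{k+1}\}=\{j_0,j_1\}$. Suppose that $j_k=j_1$ and $j_{k+1}=j_0$. Then $k\ne2$, so the second plane is of type II and $j_0\in\{j_1,j_2\}$. Hence $j_2=j_0$, and the first two planes belong to the same facet. This is impossible, as they are not parallel. Therefore $j_k=j_0$, and the second half of the path repeats the shears of the first.

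The product $S$ of the first $k$ shears thus satisfies $S^2=I$, identically in $C$ by \eqref{eq:special}. At $C=I$ we have $S=I$, and $I$ is isolated among the solutions of $S^2=I$. So $S=I$ for all positive definite $C\in\cL$, and the first half of the path is closed.

By Proposition \ref{prop:laws}(a)--(c), this half cannot cross $\Pi$ exactly once. Hence it consists of type II edges. Their axes are distinct, since two of the planes can only share the direction $t$. By Proposition \ref{prop:laws}(a) no axis lies in $\cE_2$. So the axes are distinct elements of $\cE_1$, and \eqref{eq:lin} with $E=C$ forces $b=0$ for each edge. This is false, so Case 2 does not occur.

The claim is proved. In particular, type II sections never meet outside $\Pi$. If $\Pi$ is absent, there is at most one of them. Otherwise all those in one half-ball have the same boundary line, and the claim leaves either none or one on each side. Thus (i), (ii) or (iii) holds at $x_0$. Together with Step 2 this settles the cases (M) and (T).

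\emph{Step 4: Compound interfaces.} Consider case (O). In a convex set without type I interfaces, compound planes do not meet, by Step 1 and Proposition \ref{prop:laws}(b). So Step 3 applies at every point which lies on no type I plane.

Let $x_0$ lie on a type I plane $\Pi$. After shrinking the ball, the compound interfaces are finitely many half-planes through $x_0$, and those on one side of $\Pi$ have a common boundary line. If there are none, Step 3 applies. Otherwise let $\ell$ be such a line. Its direction $t$ lies in $\cE$.

If $t\in\cE_2$, then $\ell$ bounds at most one compound half-plane on each side. Neither the type I nor the compound shear vectors are parallel to $t$. So Step 1, applied at a point of $\ell\setminus\{x_0\}$, contradicts \eqref{eq:two}.

Hence $t\in\cE_1$. As $\Pi$ contains only one such direction, $\ell$ is the same for both sides. No facet has the axis $t$, so by Step 1 there is a point of $\ell$ near which no type II interfaces occur. For $|t|=1$, the variants next to $\Pi$ satisfy $t\cdot C't=p$, and hence so do all variants around this point. Each of these has exactly one compound edge whose plane contains $t$, and this edge changes the variant by $\rho_t$. As in Case 1, there is exactly one compound half-plane on each side of $\Pi$.

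It remains to exclude facets in the four wedges. They are transversal to $\ell$, so after shrinking the ball there are finitely many sections and all pass through $x_0$. Such a section meets the two faces of its wedge in two non-parallel rays. By Step 3, applied at points of these rays, both are parallel to the axis of the facet. This is absurd, so (iii) holds at $x_0$.

\emph{Step 5: Affine boundary data.} Let $\varphi$ be the difference of $u$ and the affine map, and suppose that $\max|\varphi|>0$. The maximisers form a compact subset of $\Omega$. Let $x_0$ be one with the largest distance from the origin. In each of the cases (i)--(iii), $\varphi$ is affine on a segment with midpoint $x_0$. By convexity $|\varphi|$ is constant on this segment. This contradicts the choice of $x_0$.
\end{proof}

\begin{rmk}
Crossing twins do exist for all lattice parameters. If $m,t\in\cE$ are orthogonal, then $H_C(C^{-1}m)$ and $H_C(t)$ commute. The corresponding four edges therefore form a closed path, and all their planes contain $t$.
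\end{rmk}

\section{Stress-free nuclei}\label{sec:nuclei}

In this section the wells include the austenite and $\cP$ is an arbitrary finite group. We first reduce Theorem \ref{thm:nuclei} to a linear identity along closed paths. We then verify this identity in two and in three dimensions.

\subsection{A necessary condition}

For an edge from $F$ to $G$ with normal $\nu$, let $L$ be the unique matrix of the form $a\otimes\nu$ whose symmetric part is $G^TG-F^TF$. Along a closed path the symmetric parts of these matrices sum to zero.

\begin{lem}\label{lem:nucleus}
Let $\det U=1$ and $U\neq I$. If the skew parts of $L$ sum to zero along every closed path, then there is no stress-free nucleus.
\end{lem}

\begin{proof}
Let $u$ be a nucleus. The perimeters of the level sets of $\nabla u$ are summable. By the isoperimetric inequality, one level set $\{\nabla u=F_0\}$ has a complement of finite measure, and necessarily $F_0\in SO(d)$. By assumption there is a matrix-valued function $\Phi$ on the component of $F_0$ in the twin graph which vanishes at $F_0$ and increases by $L$ along each edge. The symmetric part of $\Phi(F)$ is $F^TF-I$.

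Set $\Psi:=\Phi(\nabla u)$. The jumps of $\Phi$ are bounded and $\cH^{d-1}(J)<\infty$. By \eqref{eq:chain}, the truncations of the entries of $\Psi$ have uniformly bounded total variation. They also vanish outside a fixed set of finite measure. The Sobolev inequality gives $\Psi\in L^1(\R^d)$, and \eqref{eq:chain} holds for $\Psi$ by dominated convergence.

Since the jumps have the form $a\otimes\nu$, the rows of $\Psi$ are curl-free. Their Fourier transforms are continuous and parallel to the frequency, so they vanish at the origin. Thus
\[
0=\int_{\R^d}\tr\Psi\,dx=(|U|^2-d)\,|A_1\cup\dots\cup A_N| .
\]
But $|U|^2>d$ by the inequality of arithmetic and geometric means.
\end{proof}

\subsection{The planar case}

\begin{proof}[Proof of Theorem \ref{thm:nuclei}(i)]
Identify $\R^2$ with $\mathbb C$ and set $\kappa=\tanh\sigma$. There are distinct angles $\phi_j$, independent of $\sigma$, such that
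\[
U_jz=\cosh\sigma\,(z+\kappa e^{i\phi_j}\bar z),\qquad U_j^2z=\cosh(2\sigma)z+\sinh(2\sigma)e^{i\phi_j}\bar z .
\]
For an edge whose interface has the unit tangent $\tau$, put $e^{i\psi_j}=e^{i\phi_j}\bar\tau^2$. We compute the change $\theta$ of the rotation angle in the polar decomposition, and the skew part $z\mapsto i\omega z$ of $L$. They are determined by $G\tau=F\tau$ and $L\tau=0$.

For an edge from the variant $j$ to the variant $k$ we have $\psi_k=-\psi_j$ modulo $2\pi$. So $\psi:=\psi_j$ lies in a finite set independent of $\kappa$, and $\psi\notin\pi\Z$. Moreover
\[
\theta=2\arg(1+\kappa e^{i\psi}),\qquad\omega=2\sinh(2\sigma)\sin\psi .
\]
For an edge between the austenite and the variant $j$ we have $\cos\psi_j=-\kappa$. With the same sign in both formulae,
\[
\theta=\pm\arcsin\kappa,\qquad\omega=\pm\sinh(2\sigma)\sqrt{1-\kappa^2}.
\]
A closed path thus gives an integer $n_0$ and a finite list of angles $\psi^{(l)}$ such that
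\[
h(\kappa):=n_0\arcsin\kappa+2\sum_l\arg(1+\kappa e^{i\psi^{(l)}})\in2\pi\Z .
\]
There are countably many such functions $h$, all analytic on $(-1,1)$. We exclude the countably many $\kappa$ at which a non-constant one takes a value in $2\pi\Z$.

For every other $\kappa$, closed paths only give constant functions $h$. As $\kappa\to1$, the derivative of $\arcsin\kappa$ is unbounded and those of the other terms are bounded. So $n_0=0$. Then $h'(0)=0$ gives $\sum_l\sin\psi^{(l)}=0$. Hence the $\omega$ sum to zero, and Lemma \ref{lem:nucleus} applies.
\end{proof}

\subsection{The three-dimensional case}

\begin{proof}[Proof of Theorem \ref{thm:nuclei}(ii)]
We may assume $\cP\subset SO(3)$, since $-I$ acts trivially. Let $f_1,f_2,f_3$ be the columns of $Q$. We discard the null set of $Q$ for which a rotation axis of $\cP$ is orthogonal to some $f_i$. Then the variants $C'=P^TU^2P$ are distinct. By \eqref{eq:det}, the edges between them are those in \eqref{eq:shears}, where $e$ runs through the two-fold axes of $\cP$. For these, $L=-4b\otimes e$ or $L=-4e\otimes b$, with $b=C'e-(e\cdot C'e)e$.

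Put $\lambda=\exp(\sigma/2)$ and $n^\pm=\lambda f_1\pm\lambda^{-1}f_3$. The two edges from the austenite to the variant $U$ have
\[
S=I+\tanh\sigma\,(\lambda^{-1}f_1\mp\lambda f_3)\otimes n^\pm,\qquad L=2\sinh\sigma\ n^\mp\otimes n^\pm ,
\]
as one checks by computing $S^TS$. The edges to the other variants arise by conjugation. With $W:=f_1\otimes f_3-f_3\otimes f_1$, the skew part of $L$ is $\pm2\sinh\sigma\,W$, and that of $\partial_\sigma S|_{\sigma=0}$ is $\pm W$.

It follows that for each sequence of edges there are linear maps $\mathcal T$ and $\mathcal A$, independent of $(\sigma,Q)$, such that the skew parts of $L$ sum to
\begin{equation}\label{eq:TA}
\mathcal T(U^2)+2\sinh\sigma\,\mathcal A(W).
\end{equation}
Here $\mathcal T$ collects the edges between variants and satisfies $\mathcal T(I)=0$, while $\mathcal A$ collects the edges to and from the austenite.

All shears are analytic on the connected manifold $\R\times SO(3)$ and equal $I$ at $\sigma=0$. There are countably many sequences of edges. So for almost every $(\sigma,Q)$, the product of the shears along any closed path is identically $I$. We differentiate it at $\sigma=0$ and take the skew part. This gives
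\[
\mathcal T(f_1\otimes f_1-f_3\otimes f_3)+\mathcal A(W)=0\qquad\text{for all }Q\in SO(3).
\]
Replacing $(f_2,f_3)$ by $(-f_2,-f_3)$ changes only the sign of the second term. So both terms vanish for all $Q$. The matrices $f_1\otimes f_1-f_3\otimes f_3$ span the trace-free symmetric matrices, whence $\mathcal T=0$. Thus \eqref{eq:TA} vanishes, and Lemma \ref{lem:nucleus} applies.
\end{proof}

\section{Remarks on the remaining cases}\label{sec:remarks}

Theorem \ref{thm:rigid} does not cover the cubic-to-monoclinic~II transformation, whose symmetry axis lies in $\cE_1$. It contains the planar square-to-oblique problem. There two crossing twin boundaries may both bend, so that there is no family of planes from which our argument could start. We also make no statement on non-generic lattice parameters. Finally, Theorem \ref{thm:nuclei}(ii) concerns the whole four-parameter family of stretches. It leaves open what happens on subfamilies of measure zero, such as those with a higher symmetry of the martensite.

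\appendix

\section{Proof of Proposition \ref{prop:laws} in the orthorhombic case}\label{app:group}

Let $G$ be the group generated by involutions $v,g_1,\dots,g_5$, subject to the relations
\[
[g_k,g_{k+1}]=1\quad(k\in\Z/5\Z),\qquad[v,g_1]=1,\qquad g_5=g_1vg_2v .
\]
For $C$ of the form (O) put
\[
y_1=e_3,\quad y_2=C^{-1}e_1,\quad y_3=e_2+e_3,\quad y_4=C^{-1}(e_2-e_3),\quad y_5=e_1 .
\]
Cyclically consecutive vectors are $C$-orthogonal, and $e_3,C^{-1}e_2,e_1$ are pairwise $C$-orthogonal. Hence $g_k\mapsto H_C(y_k)$ and $v\mapsto\rho_{e_1+e_2}$ define a representation $\gamma_C$ of $G$. It maps $\langle v,g_1\rangle$ onto $\cV$, and $\gamma_I$ takes values in $\cP$.

\begin{lem}\label{lem:faithful}
For generic $C$ the representation $\gamma_C$ is faithful.
\end{lem}

\begin{proof}
The entries of $\gamma_C(g)$ are rational functions of $q/p$ and $r/p$ with rational coefficients. So it suffices to prove faithfulness for one complex value. We take $(p,q,r)=(1,i,-\frac32)$.

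\emph{Step 1: The structure of $G$.} We have $G=G_1*_{G_0}G_2$. Here $G_1$ is the right-angled Coxeter group of the pentagon, generated by $g_1,\dots,g_5$. Further, $G_2=\langle g_1\rangle\times(\langle v\rangle*\langle g_2\rangle)$ and $G_0=\langle g_1,g_2,g_5\rangle$, which has index two in $G_2$.

\emph{Step 2: A hyperbolic pentagon.} On the real span of $e_1,ie_2,ie_3$ the form $C$ is real and has signature $(2,1)$. This space contains $iy_1,y_2,iy_3,iy_4,y_5$, whose squared lengths are $\frac32,\frac12,\frac12,\frac16,1$. Their orthogonal complements are five distinct lines $\ell_1,\dots,\ell_5$ in the hyperbolic plane, and $g_k$ acts as the reflection in $\ell_k$.

Consecutive lines are perpendicular. Non-consecutive ones therefore have a common perpendicular and are disjoint. So the lines bound a convex right-angled pentagon. By Poincar\'e's theorem \cite{Ma}, $G_1$ acts faithfully, with this pentagon as a fundamental domain. From the scalar products we obtain
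\[
\cosh^2\dist(\ell_1,\ell_3)=3,\qquad\cosh^2\dist(\ell_1,\ell_4)=4 .
\]
Let $Z$ be the set of points whose distance from $\ell_1$ is less than $\operatorname{arcosh}\sqrt2$. The group $G_0$ preserves $Z$. It has as a fundamental domain the half-strip bounded by $\ell_5,\ell_1,\ell_2$. The part of $\overline Z$ in this half-strip lies in the pentagon and does not meet $\ell_3$ or $\ell_4$. Hence $gZ\cap\overline Z=\emptyset$ for all $g\in G_1\setminus G_0$.

\emph{Step 3: Ping-pong.} We identify the complex rotation group of $C$ with $PGL_2(\mathbb C)$, so that the real form above becomes $PGL_2(\R)$. The hyperbolic plane is then $\mathbb C\setminus\R$ modulo conjugation. We may normalise so that $g_1(z)=-z$, $g_2(z)=1/z$ and $g_5(z)=\beta/z$ with $\beta>0$. Then $Z=\{|\operatorname{Re}z|<|\operatorname{Im}z|\}$. Put $Z'=\{|\operatorname{Re}z|>|\operatorname{Im}z|\}$.

The involution $v\neq g_1$ commutes with $g_1$, so $v(z)=\mu/z$. The relation $g_5=g_1vg_2v$ gives $\mu^2=-\beta$. Thus $\mu$ is imaginary and $v$ interchanges $Z$ and $Z'$. In particular $G_2$ acts faithfully. By Step 2, every $g\in G_1\setminus G_0$ maps $Z$ into $Z'\setminus\R$.

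An element of $G$ which is not conjugate into $G_1$ or $G_2$ is conjugate to a product $h_1vh_2v\cdots h_nv$ with $n\ge1$ and $h_k\in G_1\setminus G_0$. This product maps $Z'$ into $Z'\setminus\R$, so it is not the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:laws}(a), (b) in case (O)]
Put $F(g):=U\gamma_C(g)\gamma_I(g)^{-1}\in K$. Right multiplication of $g$ by $v$ or $g_1$ does not change $F(g)$. By \eqref{eq:shears}, right multiplication by $g_2$, $g_3$ or $g_4$ moves it along
\begin{itemize}
\item the compound edge with normal $\gamma_I(g)e_1$,
\item the type II edge with axis $\gamma_I(g)(e_2+e_3)$,
\item the type I edge with normal $\gamma_I(g)(e_2-e_3)$,
\end{itemize}
respectively. The group $\cV$ permutes the edges of each kind at $U$ transitively. So every path from $U$ is described by a word $g$ in $v,g_1,\dots,g_4$, and by symmetry it suffices to consider such paths. If the path is closed, then $\gamma_C(g)=\gamma_I(g)$ lies in $\cP$ and preserves $C$, so it lies in $\cV$. By Lemma \ref{lem:faithful}, $g\in\langle v,g_1\rangle$.

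Let $\mathfrak F$ be the free product of groups of order two with generators $x_e$, $e\in\cE$, which $\cP$ permutes. We map $G$ to $\mathfrak F\rtimes\cP$ by sending $g_4$ to $(x_{e_2-e_3},\gamma_I(g_4))$ and every other generator $h$ to $(1,\gamma_I(h))$. This respects the relations, because $\gamma_I(g_3),\gamma_I(g_4),\gamma_I(g_5)$ preserve the line through $e_2-e_3$. The first component of the image of $g$ is the word of the normals of the type I edges. It is trivial, since $g\in\langle v,g_1\rangle$. The same argument with $g_3$ and $x_{e_2+e_3}$ treats the type II edges. This proves (a).

For (b), note that setting $g_4=1$ retracts $G$ onto the group generated by the involutions $v,g_1,g_2,g_3$ with the relations $[v,g_1]=[g_1,g_2]=[g_2,g_3]=1$. In this group we repeat the argument with $g_2$ and $x_{e_1}$.
\end{proof}

\section{Proof of Corollary \ref{cor:barrier}}

Suppose that $\mathcal B(V_n)\le cV_n^{(d-1)/d}$ for a sequence $V_n\to\infty$. Rescaling almost minimisers, we obtain maps $u_n$ and partitions $(A_j^n)$ with the following properties. The set $M_n=\R^d\setminus A_0^n$ has measure one, the perimeters are bounded, and the elastic energy is $O(V_n^{-1/d})$.

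The Sobolev inequality on the unit cubes $Q$ of a grid gives
\[
\sum_Q|M_n\cap Q|^{(d-1)/d}\le c'\big(|M_n|+\Per(M_n)\big).
\]
As $\sum_Q|M_n\cap Q|=1$, some cube contains a portion of $M_n$ whose measure is bounded from below. We translate this cube to the origin. Along a subsequence $A^n_j\to A_j$ locally in measure and, after subtracting constants, $u_n\rightharpoonup u$ in $W^{1,2}_{loc}$. The sets $A_1,\dots,A_N$ have finite perimeter, and their union has measure in $(0,1]$.

The distance of $\nabla u_n$ from the wells tends to zero in $L^2$. By Zhang's truncation lemma, the Young measure of $\nabla u_n$ is therefore locally generated by a uniformly Lipschitz sequence. At almost every point of $A_j$ it is supported in $SO(d)U_j$. A gradient Young measure supported in one well is a Dirac mass. For both facts see \cite{M}. Hence $\nabla u\in SO(d)U_j$ almost everywhere in $A_j$. So $u$ is a stress-free nucleus, contrary to Theorem \ref{thm:nuclei}. \qed

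\end{document}
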